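\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Convergence of difference of convex algorithms for bilevel programs with unbounded penalty parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study difference of convex algorithms for bilevel programs whose lower level is fully convex and possibly nonsmooth. The known convergence results for these algorithms require either a relaxed value function constraint or bounded penalty parameters. We remove both requirements. For semialgebraic or globally subanalytic data we show that, once the proximal term is scaled by the penalty parameter, every bounded sequence of iterates has finite length and converges to a feasible point satisfying a limiting form of the KKT conditions. No constraint qualification or error bound is assumed. If a covering search is added at arbitrarily rare iterations, then the limit is a local minimizer of the original bilevel program. For the unscaled algorithm we prove stationarity along a subsequence, and we show by a quadratic example that its other accumulation points can be nonstationary.
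\end{abstract}

\section{Introduction}

Many hyperparameter selection problems can be written as bilevel programs whose lower level is convex jointly in the hyperparameters and the model parameters. Ye, Yuan, Zeng and Zhang \cite{YYZZ} introduced for this purpose the difference of convex (DC) bilevel program
\[
{\rm (DCBP)}\qquad \min_{x\in\R^n,\,y\in\R^m}\ F(x,y):=F_1(x,y)-F_2(x,y)\quad \text{s.t. } x\in X,\ y\in S(x),
\]
where $S(x)$ is the solution set of $\min\{f(x,y): y\in Y,\ g(x,y)\le0\}$. Let $v(x)$ be the optimal value of this lower level problem and let $C:=\{(x,y)\in X\times Y: g(x,y)\le 0\}$. Throughout, $X$ and $Y$ are closed convex sets and $\mathcal O\supseteq X$ is an open convex set. The functions $f$ and $g_i$ are convex on an open convex set containing $\mathcal O\times Y$, and $F_1,F_2$ are convex on an open convex set containing $C$. We assume that $v$ is finite on $\mathcal O$ and that $S(x)\ne\emptyset$ for $x\in X$. Then $v$ is convex on $\mathcal O$, and (DCBP) is the case $\epsilon=0$ of the DC program
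\[
{\rm (VP)}_\epsilon\qquad \min_{(x,y)\in C}\ F(x,y)\quad\text{s.t. } f(x,y)-v(x)\le\epsilon .
\]

The main theorem of \cite{YYZZ} concerns an inexact proximal DC algorithm (iP-DCA) with an adaptive penalty parameter $\beta_k$. It states that accumulation points of the iterates are Karush--Kuhn--Tucker (KKT) points of ${\rm (VP)}_\epsilon$, provided that $\epsilon>0$, or that $\epsilon=0$ and $\{\beta_k\}$ is bounded. The second alternative is restrictive. Even for a smooth strongly convex lower level, a solution with $\nabla_yF\neq0$ is not a KKT point of ${\rm (VP)}_0$, so it can only be approached with $\beta_k\to\infty$; see Proposition~\ref{p:smooth}.

Later work falls into three groups. The first keeps the penalty parameters bounded. Gao et al.\ \cite{Gao22} proved convergence of the whole sequence for semialgebraic data under this hypothesis, and \cite{Gao23,AIT} treat relaxed Moreau envelope reformulations.

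The second group allows unbounded parameters and describes accumulation points. Bai, Zeng and Zhang \cite{BZZ} obtain C- and M-stationary points of the KKT reformulation, for $C^2$ data and under a Mangasarian--Fromovitz condition for that reformulation. Yang, Jiang and Yue \cite{YJY} obtain Clarke stationary points of the hyperobjective by a randomized penalty method, for $C^1$ definable data, a fixed lower level feasible set and a locally Lipschitz hyperobjective. Neither paper needs full convexity.

The third group concerns single level problems. Xu, Li and Pong \cite{XLP} derive convergence of the whole sequence for a quadratic penalty method from the Kurdyka--\L{}ojasiewicz (KL) property of an $\ell_1$ penalty function. For ${\rm (VP)}_0$ that function is in general not exact for any parameter. Tao \cite{Tao} gives a KL analysis for vanishing smoothing parameters. Directionally stationary points of DC programs are computed in \cite{PRA,LHP,GH}.

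We are not aware of a result that gives convergence of the iterates for the unrelaxed program with unbounded penalty parameters. Our contributions, all of which concern bounded iterate sequences, are as follows.
\begin{itemize}
\item We scale the proximal term of iP-DCA by $\beta_k$, use a relative error criterion, and keep the penalty update of \cite{YYZZ}. For semialgebraic data and every $\epsilon\ge0$, the iterates have finite length and converge to a \emph{limiting KKT point}, whether or not $\{\beta_k\}$ is bounded (Theorems~\ref{t:main} and \ref{t:bilevel}). When $\beta_k\to\infty$, the residual at the penalty updates decays like a power of $k$.
\item With an occasional covering search, the limit is a \emph{local minimizer} of (DCBP). A subsequential version of this result holds for arbitrary convex data (Theorem~\ref{t:search}).
\item For the unmodified iP-DCA we prove stationarity along the iterations at which $\beta_k$ increases (Theorem~\ref{t:old}). The stronger statement, that all its accumulation points are stationary, is false (Example~\ref{e:drift}).
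\end{itemize}

The usual KL argument \cite{ABS} does not apply when $\beta_k\to\infty$, because the merit values approach their limit from below and rise at each penalty update. We show that the gap $W_k$ to the limit behaves like $\beta_k^{-\theta}$ for one of finitely many exponents $\theta$, and we use $\log W_k+\theta\log\beta_k$ as a Lyapunov function. The idea of finitely many characteristic exponents is borrowed from the proof of the gradient conjecture by Kurdyka, Mostowski and Parusi\'nski \cite{KMP}.

Section~\ref{s:dc} treats general DC programs, and Section~\ref{s:bilevel} specializes the results to (DCBP). Section~\ref{s:ex} contains two examples, and Section~\ref{s:end} discusses what remains open.

\section{Inexact proximal DC algorithms with unbounded penalty parameters}\label{s:dc}

Consider the program
\[
{\rm (DC)}\qquad \min_{z\in\Sigma}\ f_0(z):=g_0(z)-h_0(z)\quad\text{s.t. } f_1(z):=g_1(z)-h_1(z)\le0,
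\]
where $\Sigma\subseteq\R^d$ is closed and convex and $g_0,g_1,h_0,h_1$ are finite convex functions on an open convex set $\Omega\supseteq\Sigma$. We write $\N_\Sigma$ for the normal cone, $\delta_\Sigma$ for the indicator function, and $\varphi_\beta:=f_0+\beta[f_1]_+$ for the merit function. A feasible point $\bar z$ is a \emph{KKT point} if there is $\lambda\ge0$ with $\lambda f_1(\bar z)=0$ and
\[
0\in\partial g_0(\bar z)-\partial h_0(\bar z)+\lambda(\partial g_1(\bar z)-\partial h_1(\bar z))+\N_\Sigma(\bar z).
\]
We call $z\in\Sigma$ \emph{degenerate} if $0\in\partial g_1(z)-\partial h_1(z)+\N_\Sigma(z)$. The constraint qualification used in \cite{YYZZ} excludes degenerate points with $f_1\geq0$. We allow every feasible point to be degenerate and use the following assumptions.
\begin{itemize}
\item[(A1)] Every degenerate point is feasible.
\item[(A2)] The sets $\Sigma,\Omega$ and the graphs of $g_0,g_1,h_0,h_1$ are globally subanalytic, for example semialgebraic.
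\end{itemize}
Assumption (A1) always holds for ${\rm (VP)}_\epsilon$; see Proposition~\ref{p:A1}.

Given $\hat z\in\Sigma$, $\xi_i\in\partial h_i(\hat z)$ and $\beta\ge1$, define
\begin{equation}\label{model}
\ell_i(\cdot):=h_i(\hat z)+\langle\xi_i,\cdot-\hat z\rangle\quad(i=0,1),\qquad Q:=g_0-\ell_0+\beta[g_1-\ell_1]_+ .
\end{equation}
The model $Q$ is convex, $Q\ge\varphi_\beta$, and $Q(\hat z)=\varphi_\beta(\hat z)$. A \emph{state} is a tuple $(z,\hat z,\xi_0,\xi_1,\beta,u)$ with $z\in\Sigma$ and $u\in\partial(Q+\delta_\Sigma)(z)$. By the sum and maximum rules, the last condition means
\begin{equation}\label{sub}
u\in\partial g_0(z)-\xi_0+\lambda(\partial g_1(z)-\xi_1)+\N_\Sigma(z)
\end{equation}
for some $\lambda\in[0,\beta]$, where $\lambda=0$ if $g_1(z)<\ell_1(z)$ and $\lambda=\beta$ if $g_1(z)>\ell_1(z)$. To each state we attach the numbers
\[
E:=Q(z),\qquad t:=[g_1(z)-\ell_1(z)]_+,\qquad \tau:=\beta t,\qquad R:=\|u\|+\beta\|z-\hat z\| .
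\]

\begin{definition}
A point $\bar z$ is a \emph{limiting KKT point} of (DC) if there is a sequence of states with $z\to\bar z$ and $R+\tau\to0$.
\end{definition}

This is a DC version of the complementary approximate KKT condition of \cite{AMS}. Note that the distance to the linearization point is multiplied by $\beta$. A limiting KKT point is feasible, since $[f_1(z)]_+\le t\le\tau$.

\begin{proposition}\label{p:lkkt}
\begin{itemize}
\item[(a)] Every KKT point and every local minimizer of (DC) is a limiting KKT point.
\item[(b)] A limiting KKT point $\bar z$ is a KKT point if $\beta$ is bounded along the defining sequence, or if $f_1(\bar z)<0$, or if $\bar z$ is not degenerate.
\end{itemize}
\end{proposition}
\begin{proof}
(a) For a KKT point take a constant sequence with $z=\hat z=\bar z$, $u=0$ and $\beta\ge\max\{1,\lambda\}$. Now let $\bar z$ be optimal within a closed ball centered at $\bar z$, and let $z_\beta$ minimize $\varphi_\beta+\|\cdot-\bar z\|^2$ over the intersection of this ball with $\Sigma$. Then
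\[
f_0(z_\beta)+\beta[f_1(z_\beta)]_++\|z_\beta-\bar z\|^2\le f_0(\bar z).
\]
Any accumulation point of $z_\beta$ as $\beta\to\infty$ is therefore feasible, and hence equal to $\bar z$. It follows that $\beta[f_1(z_\beta)]_+\to0$. Take $z=\hat z=z_\beta$ and any $\xi_i\in\partial h_i(z_\beta)$. For large $\beta$, the point $z_\beta$ locally minimizes $Q+\|\cdot-\bar z\|^2$ on $\Sigma$, so we may take $u=-2(z_\beta-\bar z)$.

(b) Along the sequence, $g_1(z)-\ell_1(z)\to f_1(\bar z)$. If $f_1(\bar z)<0$, then eventually $\lambda=0$ in \eqref{sub}. If $\lambda$ has a bounded subsequence, we pass to the limit in \eqref{sub} and obtain the KKT conditions. Otherwise $f_1(\bar z)=0$, and dividing \eqref{sub} by $\lambda$ shows that $\bar z$ is degenerate.
\end{proof}

\subsection{Estimates along definable curves}

We use the word \emph{definable} for globally subanalytic, and we rely on the following standard facts; see \cite{vdDM}.
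\begin{itemize}
\item[(D1)] Sets described by first order formulas in definable sets are definable. A definable subset of $\R$ is a finite union of points and intervals. A definable family of nonempty sets has a definable selection.
\item[(D2)] (Curve selection.) If finitely many definable functions have limits in $[-\infty,\infty]$ along a sequence in a definable set, then they have the same limits along a definable curve in that set. If one of them tends to $\infty$, or is positive and tends to $0$, it can be used as the parameter of the curve.
\item[(D3)] (Puiseux expansion.) As $s\to\infty$ or $s\downarrow0$, a definable function $a(s)$ is eventually $C^1$. Unless it is eventually zero, $a(s)\sim cs^\gamma$ with $c\ne0$ and $\gamma\in\mathbb Q$, and $s\dot a(s)/a(s)\to\gamma$. In particular, if $a$ is bounded, then for some $\kappa\in(0,1)$ we have $s\dot a(s)=O(s^{-\kappa})$ as $s\to\infty$, and $s\dot a(s)=O(s^{\kappa})$ as $s\downarrow0$.
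\end{itemize}
In this subsection we assume (A2), fix a closed ball $B$, and consider only states with $z,\hat z\in B$. These states form a definable set, on which $z$, $\xi_0$, $\xi_1$, $t$ and $E-\tau$ are bounded.

\begin{lemma}\label{l:chain}
Along a curve of states on which $z,\hat z,\xi_0,\xi_1,\beta,E$ are $C^1$,
\begin{equation}\label{chain}
|\dot E-\dot\beta\,t|\le R\,(\|\dot z\|+\|\dot\xi_0\|+\|\dot\xi_1\|).
\end{equation}
In particular, along a definable curve parameterized by $\beta\to\infty$ there is $\kappa>0$ with
\begin{equation}\label{chaininf}
\beta\dot E=\tau+O(R\beta^{-\kappa}).
\end{equation}
\end{lemma}
\begin{proof}
Shift the parameter $s$ so that the point of interest is $s=0$. Quantities without an argument or superscript are taken at $s=0$. For any point $p$,
\[
\ell_i^s(p)-\ell_i(p)=\langle\xi_i(s)-\xi_i,\,p-\hat z(s)\rangle+\big[h_i(\hat z(s))-h_i(\hat z)-\langle\xi_i,\hat z(s)-\hat z\rangle\big].
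\]
By convexity the bracket lies between $0$ and $\langle\xi_i(s)-\xi_i,\hat z(s)-\hat z\rangle=O(s^2)$. Hence $|\ell_i^s(z(s))-\ell_i(z(s))|\le\|\dot\xi_i\|\|z-\hat z\||s|+o(|s|)$, and so
\[
E(s)\ge Q(z(s))+(\beta(s)-\beta)\,t(s)-(\|\dot\xi_0\|+\beta\|\dot\xi_1\|)\|z-\hat z\||s|-o(|s|).
\]
Moreover $Q(z(s))\ge E-\|u\|\|z(s)-z\|$, and $t(s)$ is continuous. Dividing by $s$ and letting $s\to0$ from each side gives
\[
|\dot E-\dot\beta t|\le\|u\|\|\dot z\|+(\|\dot\xi_0\|+\beta\|\dot\xi_1\|)\|z-\hat z\|.
\]
Since $\beta\ge1$, this implies \eqref{chain}. Then \eqref{chaininf} follows from (D3).
\end{proof}

Parts (b) and (c) of the next lemma are inequalities of \L{}ojasiewicz type, and their proofs follow Kurdyka \cite{Kur}.

\begin{lemma}\label{l:loj}
\begin{itemize}
\item[(a)] Assume (A1). For every $M>0$ there are $C_0,\theta_0>0$ such that $\tau\le C_0\beta^{-\theta_0}$ for all states with $R\le M$.
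\item[(b)] For every $E_*\in\R$ there is $c>0$ such that $R+\tau\ge c|E-E_*|$ for all states with $|E-E_*|\le c$.
\item[(c)] For every $E_*\in\R$ and every fixed $\beta$ there are $c>0$ and $\gamma\in(0,1)$ such that $R\ge c(E-E_*)^\gamma$ for all states with this $\beta$ and $0<E-E_*\le c$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The supremum of $\tau$ over the states with $R\le M$ and given $\beta$ is a definable function of $\beta$, and it is $O(\beta)$. By (D3) it suffices to show that it tends to $0$. If it does not, (D2) gives a curve parameterized by $\beta\to\infty$ on which $R\le M$ and $\tau$ has a limit in $(0,\infty]$. On this curve $z$ and $\hat z$ have a common limit $\bar z$. Since $t>0$, we have $\lambda=\beta$ in \eqref{sub}, and dividing by $\beta$ shows that $\bar z$ is degenerate. By (A1), $t\to[f_1(\bar z)]_+=0$. Thus $\tau\sim c\beta^\gamma$ with $0\le\gamma<1$, and $\beta\dot\tau/\tau\to\gamma$. On the other hand $E-\tau$ is bounded, so (D3) and \eqref{chaininf} give $\beta\dot\tau=\tau+o(1)$. Hence $\beta\dot\tau/\tau\to1$, a contradiction.

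(b) Otherwise there is a definable curve parameterized by $s=|E-E_*|\downarrow0$ on which $R+\tau=o(s)$. By (D3), $|\dot\beta|/\beta$ and $\|\dot z\|+\|\dot\xi_0\|+\|\dot\xi_1\|$ are $O(1/s)$. Then \eqref{chain} gives $1=|\dot E|=O((R+\tau)/s)=o(1)$, a contradiction.

(c) By (D1) we may assume that states with this $\beta$ and $E-E_*=s$ exist for all small $s>0$, since otherwise there are none for small $s$. Let $\mu(s)$ be the infimum of $R$ over these states, and select definably one of them with $R\le\mu(s)+s$. By \eqref{chain} and (D3), $1\le(\mu(s)+s)\,O(s^{\kappa-1})$ for some $\kappa\in(0,1)$. Hence $\mu(s)\ge cs^{1-\kappa}$ for small $s$.
\end{proof}

The following lemma describes the states at which the penalty parameter will be increased.

\begin{lemma}\label{l:exp}
Fix $E_*\in\R$ and $K,C_1,\theta_0>0$. Put $W:=E_*-E$, let $U$ be the set of states with $\tau>0$ and $R\le K\tau$, and let $U'$ be its subset on which $0<W\le C_1\beta^{-\theta_0}$.
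\begin{itemize}
\item[(a)] If $\beta\to\infty$ and $W\to0$ along a sequence in $U$, then eventually $W>0$.
\item[(b)] There are a finite set $\Theta$ of positive rationals, $C_2>0$ and $\kappa\in(0,1)$ such that every state in $U'$ with large $\beta$ satisfies, for some $\theta\in\Theta$,
\begin{equation}\label{band}
|\tau/W-\theta|\le C_2\beta^{-\kappa},\qquad C_2^{-1}\le W\beta^\theta\le C_2 .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Consider a definable curve in $U$ parameterized by $\beta\to\infty$ on which $W\to0$. By \eqref{chaininf}, $-\beta\dot W=\tau(1+o(1))>0$. So $W$ decreases strictly to $0$, and (D3) gives
\begin{equation}\label{curve}
W\sim c\beta^{-\theta}\quad\text{and}\quad\tau/W\to\theta\qquad\text{for some }c>0\text{ and some rational }\theta>0.
\end{equation}
Part (a) follows by applying (D2) to $U\cap\{W\le0\}$.

For (b), let $\Theta$ be the set of limits in $[0,\infty]$ of $\tau/W$ along sequences in $U'$ with $\beta\to\infty$. By (D2) and \eqref{curve}, $\Theta$ consists of positive rationals. It is definable, hence finite. The supremum of ${\rm dist}(\tau/W,\Theta)$ over the states in $U'$ with given $\beta$ is a definable function of $\beta$ that tends to $0$. By (D3) it is $O(\beta^{-\kappa})$, which gives the first estimate with $\theta$ the element of $\Theta$ nearest to $\tau/W$.

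If the second estimate failed, there would be $\theta\in\Theta$ and a sequence in $U'$ with $\beta\to\infty$, $\tau/W\to\theta$, and $W\beta^\theta\to0$ or $\infty$. A curve with the same limits contradicts \eqref{curve}.
\end{proof}

As a first consequence, the limiting KKT condition is selective even when all feasible points are degenerate. A related result on limits of definable families is in \cite{Sch}.

\begin{proposition}\label{p:sard}
Under (A2), $f_0$ takes finitely many values on the limiting KKT points in any bounded set.
\end{proposition}
\begin{proof}
Let $B$ contain the set in its interior. Along a sequence that defines a limiting KKT point $\bar z$ we have $E\to f_0(\bar z)$. By Lemma~\ref{l:loj}(b), the inequalities $0<|f_0(\bar z)-E_*|<c$ cannot both hold. So the bounded set of these values has no accumulation point $E_*$.
\end{proof}

\subsection{Inexact proximal DCA with a fixed proximal parameter}

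Both algorithms below have the following form. At iteration $k$ they choose $\xi_i^k\in\partial h_i(z^k)$, build the model $Q_k$ in \eqref{model} with $\hat z=z^k$ and $\beta=\beta_k$, and compute a point $p^k\in\Sigma$ and a vector $u^k\in\partial(Q_k+\delta_\Sigma)(p^k)$. This defines a state with $z=p^k$, whose numbers we denote by $E_k,t_k,\tau_k,R_k$. With $\Delta_k:=\|p^k-z^k\|$ and a fixed $\delta_\beta>0$, the penalty update of \cite{YYZZ} reads
\begin{equation}\label{update}
\beta_{k+1}=\begin{cases}\beta_k+\delta_\beta&\text{if }\Delta_k<\min\{1/\beta_k,\,t_k\},\\ \beta_k&\text{otherwise.}\end{cases}
\end{equation}
Let $\K$ be the set of iterations at which $\beta_k$ increases. Stopping tests are omitted.

In iP-DCA one takes $z^{k+1}=p^k$. For a fixed $\rho>0$, the error $e^k:=u^k+\rho(p^k-z^k)$ must satisfy
\begin{equation}\label{olderr}
\|e^k\|\le\zeta_k\ \text{ with }\ \sum_k\zeta_k^2<\infty,\qquad\text{or}\qquad\|e^k\|\le\rho\Delta_{k-1}/\sqrt2 .
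\end{equation}
The case of bounded $\{\beta_k\}$ is settled in \cite[Theorem 1]{YYZZ}. The next theorem covers the other case.

\begin{theorem}\label{t:old}
Assume (A1) and (A2). Suppose that iP-DCA generates a bounded sequence $\{z^k\}$ and that $\beta_k\to\infty$. Then $\sum_k\Delta_k^2<\infty$, and every accumulation point of $\{z^k\}_{k\in\K}$ is a limiting KKT point.
\end{theorem}
\begin{proof}
Discard the iterations with $\beta_k<1$. The vectors $u^k$ are bounded, and $\beta_k\Delta_k<1$ on $\K$. So $R_k$ is bounded on $\K$, and Lemma~\ref{l:loj}(a) gives $t_k\le C_0\beta_k^{-1-\theta_0}$ there. The values $\beta_k$, $k\in\K$, form an arithmetic progression, so $\sum_{k\in\K}t_k<\infty$.

The subgradient inequality gives
\[
\varphi_{\beta_k}(z^k)\ge E_k+\rho\Delta_k^2-\|e^k\|\Delta_k\ge E_k+\tfrac\rho2\Delta_k^2-\tfrac1{2\rho}\|e^k\|^2 .
\]
Also $\varphi_{\beta_{k+1}}(z^{k+1})\le E_k+(\beta_{k+1}-\beta_k)t_k$, and the merit values are bounded below. Summing and using \eqref{olderr}, we get $\sum_k\Delta_k^2<\infty$. Hence $e^k\to0$ and $u^k\to0$. On $\K$ we have $\beta_k\Delta_k<\tau_k\to0$, so $R_k+\tau_k\to0$ along $\K$.
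\end{proof}

\subsection{Inexact proximal DCA with a scaled proximal parameter}

We now replace $\rho$ by $\rho\beta_k$ and use a relative error criterion of the kind introduced in \cite{SS}. We also allow an optional additional move, which will be used in Section~\ref{s:search}.

\begin{algorithm}[inexact scaled proximal DCA, iSP-DCA]\label{a:main}
Choose $z^0\in\Sigma$, $\beta_0\ge1$ and $\rho,\delta_\beta>0$. For $k=0,1,\dots$:
\begin{enumerate}
\item Choose $\xi_i^k\in\partial h_i(z^k)$, $i=0,1$.
\item Approximately minimize $Q_k+\frac{\rho\beta_k}2\|\cdot-z^k\|^2$ over $\Sigma$. That is, find $p^k\in\Sigma$ and $u^k\in\partial(Q_k+\delta_\Sigma)(p^k)$ with $\|u^k+\rho\beta_k(p^k-z^k)\|\le\frac12\rho\beta_k\Delta_k$.
\item Update $\beta_k$ by \eqref{update}.
\item Set $z^{k+1}=p^k$, or optionally take any $z^{k+1}\in\Sigma$ with
\begin{equation}\label{move}
\varphi_{\beta_{k+1}}(z^{k+1})<\varphi_{\beta_{k+1}}(p^k)-\nu_k\|z^{k+1}-p^k\|,\qquad\nu_k:=\min\Big\{\beta_k(\Delta_k+t_k),\ \frac1{\log(1+\beta_k)}\Big\}.
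\end{equation}
\end{enumerate}
\end{algorithm}

Without the optional move, an iteration costs one convex subproblem, as in iP-DCA. Put $J_k:=\|z^{k+1}-p^k\|$. We say that the iterates are bounded if $\{z^k\}$ and $\{p^k\}$ are bounded, which is automatic when $\Sigma$ is bounded.

\begin{lemma}\label{l:desc}
With $a:=\rho/2$ and $K:=1+3\rho/2$, the iterates of iSP-DCA satisfy $R_k\le K\beta_k\Delta_k$ and
\begin{equation}\label{desc}
E_{k+1}\le E_k+(\beta_{k+1}-\beta_k)t_k-\nu_kJ_k-a\beta_{k+1}\Delta_{k+1}^2 ,
\end{equation}
with strict inequality if $J_k>0$. If the iterates and $\{\beta_k\}$ are bounded, then $\Delta_k\to0$ and $t_k\le\Delta_k$ for large $k$.
\end{lemma}
\begin{proof}
Step 2 gives $\|u^k\|\le\frac32\rho\beta_k\Delta_k$ and $\langle u^k,z^k-p^k\rangle\ge a\beta_k\Delta_k^2$. The first inequality yields the bound on $R_k$. The second yields $\varphi_{\beta_k}(z^k)=Q_k(z^k)\ge E_k+a\beta_k\Delta_k^2$. Apply this at index $k+1$, and combine it with Step 4 and with $\varphi_{\beta_{k+1}}(p^k)\le E_k+(\beta_{k+1}-\beta_k)t_k$. This proves \eqref{desc}.

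If $\{\beta_k\}$ is bounded, it is eventually constant. Since $E_k\ge f_0(p^k)$ is bounded below, \eqref{desc} gives $\Delta_k\to0$. Then \eqref{update} forces $t_k\le\Delta_k$ for large $k$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Assume (A1) and (A2), and suppose that the iterates of iSP-DCA are bounded. Then
\[
\sum_k\|z^{k+1}-z^k\|<\infty,
\]
and $\{z^k\}$ converges to a limiting KKT point $\bar z$ of (DC). If $\{\beta_k\}$ is bounded, then $\bar z$ is a KKT point. If $\beta_k\to\infty$, then there are a rational $\theta>0$ and $c_*>0$ such that
\[
f_0(\bar z)-E_k\sim c_*\beta_k^{-\theta},\qquad k=O(\beta_k^{1+\theta}),\qquad R_k+\tau_k=O\big(k^{-\theta/(1+\theta)}\big)\ \text{ for }k\in\K .
\]
\end{theorem}
\begin{proof}
Let $B$ contain the iterates. For finite length it suffices to show $\sum_k(\Delta_k+J_k)<\infty$. Below, $c_1,c_2,\dots$ are positive constants and all indices are taken sufficiently large.

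\smallskip\noindent\emph{Bounded penalty parameters.} This case follows the usual KL argument; compare \cite{ABS,Gao22}. We have $\beta_k=\beta$, and $E_k$ decreases to a limit $E_*$. By Lemma~\ref{l:desc}, $R_k+\tau_k\to0$ and $\nu_k\ge\beta\Delta_k$. If $E_k=E_*$ for some $k$, then \eqref{desc} shows that $J_i=\Delta_{i+1}=0$ for $i\ge k$. Otherwise $A_k:=E_k-E_*>0$, and Lemma~\ref{l:loj}(c) gives $K\beta\Delta_k\ge cA_k^\gamma$. By concavity and \eqref{desc},
\[
A_k^{1-\gamma}-A_{k+1}^{1-\gamma}\ge(1-\gamma)\frac{A_k-A_{k+1}}{A_k^{\gamma}}\ge c_1\Big(J_k+a\frac{\Delta_{k+1}^2}{\Delta_k}\Big)\ge c_1\big(J_k+a(2\Delta_{k+1}-\Delta_k)\big).
\]
Summation gives finite length. The limit is a KKT point by Proposition~\ref{p:lkkt}(b).

\smallskip\noindent\emph{Unbounded penalty parameters.} We proceed in five steps.

\emph{Step 1: the values $E_k$ converge.} For $k\in\K$ we have $\tau_k>0$ and $R_k\le K\beta_k\Delta_k<K\min\{1,\tau_k\}$. By Lemma~\ref{l:loj}(a), $t_k\le C_0\beta_k^{-1-\theta_0}$ on $\K$. Since $\beta_k$ increases by $\delta_\beta$ at each element of $\K$,
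\begin{equation}\label{tail}
T_k:=\sum_{i\in\K,\ i\ge k}\delta_\beta t_i\le C_1\beta_k^{-\theta_0}\qquad\text{for all large }k .
\end{equation}
By \eqref{desc}, $E_k+T_k$ is nonincreasing, and it is bounded below. Let $E_*$ be its limit and put $W_k:=E_*-E_k$. Then $W_k\to0$ and $W_k\le C_1\beta_k^{-\theta_0}$.

\emph{Step 2: they approach the limit from below.} By Lemma~\ref{l:exp}, for $k\in\K$ we have $W_k>0$, and \eqref{band} holds with some $\theta_k\in\Theta$. Hence
\[
q_k:=\frac{\delta_\beta t_k}{W_k}=\frac{\delta_\beta\theta_k}{\beta_k}+O(\beta_k^{-1-\kappa})\le\frac12\qquad(k\in\K).
\]
Put $q_k:=0$ for $k\notin\K$. Then \eqref{desc} becomes
\[
W_{k+1}\ge(1-q_k)W_k+\nu_kJ_k+a\beta_{k+1}\Delta_{k+1}^2 ,
\]
so $W_k>0$ for all large $k$. Using $\log(b/b')\ge(b-b')/b$ for $b,b'>0$, we obtain
\begin{equation}\label{gamma}
\Gamma_k:=\log\frac{W_{k+1}}{(1-q_k)W_k}\ge\frac{\nu_kJ_k+a\beta_{k+1}\Delta_{k+1}^2}{W_{k+1}}\ge0 .
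\end{equation}

\emph{Step 3: the exponent stabilizes.} If $k<k'$ are consecutive elements of $\K$, then $W_{k'}\ge W_k/2$ and $\beta_{k'}\ge\beta_k$. By \eqref{band}, $\beta_k^{\theta_{k'}-\theta_k}\le2C_2^2$. Since $\Theta$ is finite and $\beta_k\to\infty$, this forces $\theta_{k'}\le\theta_k$ for large $k$. Therefore $\theta_k$ is eventually equal to a constant $\theta$.

\emph{Step 4: a Lyapunov function.} Let $V_k:=\log W_k+\theta\log\beta_k$. Then
\[
V_{k+1}-V_k=\Gamma_k+\log(1-q_k)+\theta\log(\beta_{k+1}/\beta_k).
\]
The sum of the last two terms is $0$ for $k\notin\K$ and is $O(\beta_k^{-1-\kappa})$ for $k\in\K$, so it is absolutely summable. By \eqref{band}, $V_k$ is bounded on the infinite set $\K$. Hence $\sum_k\Gamma_k<\infty$ and $V_k$ converges. Thus $W_k\sim c_*\beta_k^{-\theta}$ for some $c_*>0$, and in particular $W_{k+1}/W_k\to1$.

\emph{Step 5: finite length.} By Lemma~\ref{l:loj}(b), $R_k+\tau_k\ge cW_k$. For $k\notin\K$ we have both $\beta_k\Delta_k\ge\min\{1,\tau_k\}$ and $\beta_k\Delta_k\ge R_k/K$. Since $W_k\le1$, it follows that
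\begin{equation}\label{lower}
\beta_k\Delta_k\ge c_2W_k\qquad(k\notin\K).
\end{equation}
Then \eqref{gamma} gives $\Gamma_{k-1}\ge ac_2\Delta_k$ for $k\notin\K$. For $k\in\K$ we have $\Delta_k<t_k$, and these terms are summable by \eqref{tail}. Hence $\sum_k\Delta_k<\infty$.

Next, $\beta_k(\Delta_k+t_k)\ge(R_k+\tau_k)/K\ge cW_k/K$, and $1/\log(1+\beta_k)\ge W_k$ by Step 4. So $\nu_k\ge c_3W_{k+1}$, and \eqref{gamma} gives $\Gamma_k\ge c_3J_k$. Hence $\sum_kJ_k<\infty$.

\smallskip
Thus $z^k$ and $p^k$ converge to a point $\bar z$. On $\K$ we have $R_k+\tau_k\le(K+1)\tau_k=O(\beta_k^{-\theta})$ by \eqref{band}. So $\bar z$ is a limiting KKT point and $E_*=f_0(\bar z)$.

Finally, by \eqref{lower} each large index $i\le k$ outside $\K$ has $\Delta_i\ge c_4\beta_k^{-1-\theta}$. Since $\sum_i\Delta_i<\infty$, there are $O(\beta_k^{1+\theta})$ such indices. There are $O(\beta_k)$ indices $i\le k$ in $\K$. Therefore $k=O(\beta_k^{1+\theta})$, and the stated rate follows.
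\end{proof}

\begin{remark}\label{r:strong}
The proof uses the subproblem only through Lemma~\ref{l:desc}. Suppose that $f_1\ge0$ on $\Sigma$, as is the case for ${\rm (VP)}_0$, and that $g_1$ is strongly convex with modulus $\sigma$. Then $Q_k$ is $\sigma\beta_k$-strongly convex on $\Sigma$. So Lemma~\ref{l:desc} holds, with $a=\sigma/2$ and $K=1+\rho$, for the \emph{unmodified} iP-DCA with exact subproblem solutions and $\beta_0\ge1$. Theorem~\ref{t:main} therefore applies to that algorithm too. Such a decomposition is always available, by adding $\frac\sigma2\|z\|^2$ to both $g_1$ and $h_1$.
\end{remark}

\subsection{Convergence to a local minimizer}\label{s:search}

A KKT point of a nonsmooth DC program may admit feasible descent directions; see Example~\ref{e:kink}. We exclude such limits by using the optional move. The procedure below combines the covering step of Audet, Bouchet and Bourdin \cite{ABB} with the use of several linearizations, as in \cite{PRA,LHP}. Fix a radius $r>0$ and write $\Sigma_p:=\{z\in\Sigma:\|z-p\|\le r\}$.

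\begin{algorithm}[covering search at iteration $k$]\label{a:search}
Given $\eta_k>0$, put $p=p^k$ and $\beta=\beta_{k+1}$.
\begin{enumerate}
\item Choose a finite set $N\subseteq\Sigma_p$ such that every point of $\Sigma_p$ is within $\eta_k/\beta$ of $N$.
\item For each $\hat z\in N$, build a model $Q$ as in \eqref{model} and minimize the convex function $Q+\nu_k\|\cdot-p\|$ over $\Sigma_p$ to within $\eta_k$.
\item If one of the computed values is less than $\varphi_\beta(p)-\eta_k$, replace $p$ by the corresponding point and go to Step 1. Otherwise return $z^{k+1}=p$.
\end{enumerate}
\end{algorithm}

Since $Q\ge\varphi_\beta$, a move of length $s$ lowers $\varphi_\beta$ by more than $\eta_k+\nu_ks$. So the search terminates if $f_0$ is bounded below on $\Sigma$. By the triangle inequality, its output equals $p^k$ or satisfies \eqref{move}.

\begin{theorem}\label{t:search}
Assume (A1) and let $f_0$ be bounded below on $\Sigma$. Run iSP-DCA with the covering search at the iterations of an arbitrary infinite set $\mathcal J$, with $\eta_k\to0$, and suppose that the iterates are bounded. Then every accumulation point $\bar z$ of $\{z^{k+1}\}_{k\in\mathcal J}$ is feasible and
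\begin{equation}\label{locmin}
f_0(\bar z)\le f_0(z)\quad\text{for all feasible $z$ with }\|z-\bar z\|<r .
\end{equation}
If (A2) also holds, then the whole sequence $\{z^k\}$ has finite length and converges to such a point.
\end{theorem}
\begin{proof}
We have $\nu_k\to0$. This follows from the definition of $\nu_k$ if $\beta_k\to\infty$, and from Lemma~\ref{l:desc} otherwise. Let $L$ bound the subgradients of $h_0$ and $h_1$ at the points of $\Sigma$ within distance $r$ of the iterates.

Fix $k\in\mathcal J$, and let $p=z^{k+1}$ and $\beta=\beta_{k+1}$. For $z\in\Sigma_p$, take $\hat z$ in the last set $N$ with $\|z-\hat z\|\le\eta_k/\beta$. Then $h_i(z)-\ell_i(z)\le2L\eta_k/\beta$, so $Q(z)\le\varphi_\beta(z)+4L\eta_k$. Since the search stopped at $p$, we have $Q(z)+\nu_kr\ge\varphi_\beta(p)-2\eta_k$. Therefore
\begin{equation}\label{cert}
\varphi_{\beta_{k+1}}(z^{k+1})\le\varphi_{\beta_{k+1}}(z)+\nu_kr+(4L+2)\eta_k\qquad\text{for all }z\in\Sigma_{z^{k+1}} .
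\end{equation}
Let $z^{k+1}\to\bar z$ along a subsequence of $\mathcal J$. Any $z\in\Sigma$ with $\|z-\bar z\|<r$ is eventually admissible in \eqref{cert}. Taking $z$ feasible gives \eqref{locmin}.

It remains to show that $\bar z$ is feasible. If $\{\beta_k\}$ is bounded, this follows from $\Delta_{k+1}\to0$ and $[f_1(p^{k+1})]_+\le t_{k+1}\to0$. If $\beta_k\to\infty$, dividing \eqref{cert} by $\beta_{k+1}$ shows that $\bar z$ locally minimizes $[f_1]_+$ on $\Sigma$. Suppose that $f_1(\bar z)>0$. Then $\bar z$ locally minimizes $g_1-h_1$ on $\Sigma$, and hence also $g_1-\langle\xi,\cdot\rangle$ for any $\xi\in\partial h_1(\bar z)$. So $\bar z$ is degenerate, contrary to (A1).

The last assertion follows from Theorem~\ref{t:main}.
\end{proof}

\section{DC algorithms for the unrelaxed bilevel program}\label{s:bilevel}

For $\epsilon\ge0$, problem ${\rm (VP)}_\epsilon$ is an instance of (DC) with $z=(x,y)$, $\Sigma=C$, objective components $F_1,F_2$, and constraint components $f$ and $v+\epsilon$. The algorithms need one element $\xi\in\partial v(x^k)$ per iteration. Such an element exists because $v$ is finite and convex on $\mathcal O$. It is a Lagrange multiplier for the constraint $x=x^k$ in the convex program
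\[
\min\{f(x,y):(x,y)\in\mathcal O\times Y,\ g(x,y)\le0,\ x=x^k\}.
\]
The partial derivative formula and the lower level multipliers assumed in \cite{YYZZ} give one way to compute $\xi$, but the convergence analysis does not use them.

\subsection{Convergence of the algorithms}

The next proposition is essentially the argument that \cite{YYZZ} uses for $\epsilon>0$.

\begin{proposition}\label{p:A1}
For every $\epsilon\ge0$, a degenerate point $(x,y)$ of ${\rm (VP)}_\epsilon$ satisfies $y\in S(x)$. In particular (A1) holds.
\end{proposition}
\begin{proof}
We have $(\xi,0)\in\partial f(x,y)+\N_C(x,y)$ for some $\xi\in\partial v(x)$. The subgradient inequality then gives $f(x,y')\ge f(x,y)$ whenever $(x,y')\in C$.
\end{proof}

Call the data of (DCBP) definable if $X,Y,\mathcal O,F_1,F_2,f,g$ are. Then $v$ is definable by (D1), so (A2) holds. This covers the support vector model of \cite{YYZZ}, whose data are semialgebraic. Theorems~\ref{t:old}--\ref{t:search} now give the following result.

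\begin{theorem}\label{t:bilevel}
Let $\epsilon\ge0$, and suppose that the iterates of the algorithm in question are bounded.
\begin{itemize}
\item[(a)] For definable data, the iterates of iSP-DCA have finite length and converge to a limiting KKT point of ${\rm (VP)}_\epsilon$. The limit is a KKT point if $\epsilon>0$ or if $\{\beta_k\}$ is bounded.
\item[(b)] Let $F$ be bounded below on $C$, and perform the covering search infinitely often with $\eta_k\to0$. Then every accumulation point of the outputs of the search is a local minimizer of ${\rm (VP)}_\epsilon$, and thus of (DCBP) when $\epsilon=0$. For definable data, the whole sequence converges to this local minimizer.
\item[(c)] For definable data, if iP-DCA generates $\beta_k\to\infty$, then every accumulation point of $\{z^k\}_{k\in\K}$ is a limiting KKT point of ${\rm (VP)}_\epsilon$.
\end{itemize}
\end{theorem}
\begin{proof}
Only the case $\epsilon>0$ of (a) needs comment. By Proposition~\ref{p:A1}, a degenerate point has $f_1=-\epsilon<0$. So Proposition~\ref{p:lkkt}(b) applies to the limit.
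\end{proof}

If $F_2=0$, the model \eqref{model} depends on $\hat z$ only through its $x$-component. The set $N$ in Algorithm~\ref{a:search} then needs to cover only the $x$-projection of $\Sigma_p$. For this, $(1+2r\beta/\eta_k)^n$ points suffice, whatever the dimension of $y$.

\subsection{Limiting KKT points in the smooth case}

When the hypergradient exists, the limiting KKT condition reduces to the classical optimality condition, while the KKT condition usually fails.

\begin{proposition}\label{p:smooth}
Let $\epsilon=0$, and let $\bar z=(\bar x,\bar y)$ be feasible with $\bar y\in{\rm int}\,Y$ and $g(\bar z)<0$. Suppose that $F_1,F_2$ are $C^1$ and $f$ is $C^2$ near $\bar z$, with $\nabla^2_{yy}f(\bar z)\succ0$. Let $y(x)$ be the lower level solution for $x$ near $\bar x$, and put $\Phi(x):=F(x,y(x))$. Then $\bar z$ is a limiting KKT point if and only if
\[
0\in\nabla\Phi(\bar x)+\N_X(\bar x).
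\]
If $\nabla_yF(\bar z)\ne0$, then $\bar z$ is not a KKT point.
\end{proposition}
\begin{proof}
By the implicit function theorem, $y(\cdot)$ is $C^1$ and $(\nabla v(x),0)=\nabla f(x,y(x))$. On $C$ the positive part in \eqref{model} can be dropped. So the states near $\bar z$ are described by
\[
u=\nabla F_1(z)-\nabla F_2(\hat z)+\beta\big(\nabla f(x,y)-\nabla f(\hat x,y(\hat x))\big)+(\omega,0),\qquad\omega\in\N_X(x).
\]
Suppose that $z\to\bar z$ and $R\to0$. Since $\beta\|x-\hat x\|\to0$, we may replace $\hat x$ by $x$ at a cost $o(1)$. Put $w:=\beta(y-y(x))$. By the mean value formula,
\[
\nabla_yF+(\nabla^2_{yy}f+o(1))w\to0,\qquad\nabla_xF+(\nabla^2_{xy}f+o(1))w+\omega\to0,
\]
with all derivatives taken at $\bar z$. Thus $w\to\bar w:=-(\nabla^2_{yy}f)^{-1}\nabla_yF$, and $-\omega\to\nabla_xF+\nabla^2_{xy}f\,\bar w=\nabla\Phi(\bar x)$. This proves one implication.

For the converse take $z=\hat z=(\bar x,\bar y+\bar w/\beta)$ and $\omega=-\nabla\Phi(\bar x)$. Then $u\to0$ and $\tau=O(1/\beta)$ as $\beta\to\infty$.

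Finally, $\nabla_yf(\bar z)=0$, so the $y$-component of the KKT condition reads $\nabla_yF(\bar z)=0$.
\end{proof}

Suppose that the limit in Theorem~\ref{t:bilevel}(a) satisfies these hypotheses with $\nabla_yF(\bar z)\ne0$. Then $\beta_k\to\infty$. Since $\bar w\neq0$, the proof shows that $t_k$ is of exact order $\beta_k^{-2}$ on $\K$. Hence $\theta=1$ in Theorem~\ref{t:main}, and the residual on $\K$ is $O(k^{-1/2})$.

\section{Examples}\label{s:ex}

The first example shows that Theorem~\ref{t:old} does not extend to all accumulation points.

\begin{example}\label{e:drift}
Let $X=[0,1]\times[-1,1]$ and $Y=[-2,2]$, with no further constraints, and let
\[
f=\tfrac12(x_2^2+y^2),\qquad F_1=y+\tfrac12(x_1+x_2)^2,\qquad F_2=\tfrac12(x_1^2+x_2^2).
\]
Then $S(x)=\{0\}$, $v(x)=\frac12x_2^2$ and $\Phi(x)=x_1x_2$. Run iP-DCA with $\epsilon=0$ and $\rho=\delta_\beta=\beta_0=1$, starting with $x_1^0=y^0=0$. The gradient of the subproblem objective at $z^{k+1}$ is
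\[
\Big(2(x_1^{k+1}-x_1^k)+x_2^{k+1},\quad x_1^{k+1}+(\beta_k+2)(x_2^{k+1}-x_2^k),\quad1+(\beta_k+1)y^{k+1}-y^k\Big).
\]
We prescribe $x_1^{k+1}$, and we define $x_2^{k+1}$ and $y^{k+1}$ by setting the last two components to zero. Then $y^k\in[-1,0]$ and $t_k=\frac12(y^{k+1})^2+\frac12(x_2^{k+1}-x_2^k)^2$. Neither $\Delta_k$ nor $t_k$ depends on $x_2^0$.

For $j=1,2,\dots$ we alternate two phases. In the $j$th waiting phase we keep $x_1=0$ until $\beta_k\ge8^j$. This takes finitely many steps, because with $\beta_k=\beta$ fixed we would have $\Delta_k\to0$ and $t_k\to1/(2\beta^2)$, which triggers an update. In the $j$th excursion, $x_1$ moves from $0$ to $1$ and back in $2^{j+1}$ steps of length $2^{-j}$.

The coordinate $x_2$ is constant while waiting, and it decreases by at most $2\cdot4^{-j}$ during the $j$th excursion. Let $x_2^0\le2/3$ be its total decrease. Then $x_2^k\downarrow0$, and $x_2^k\le3\cdot4^{-j}$ during the $j$th excursion.

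While waiting, the first component of the gradient is nonnegative and $x_1=0$, so the subproblem is solved exactly. During the $j$th excursion the error is at most $4\cdot2^{-j}$. The squared errors sum to at most $\sum_j2^{j+1}\cdot16\cdot4^{-j}<\infty$, so the first criterion in \eqref{olderr} holds.

Since $\beta_k\to\infty$, we have $y^k\to0$, and $(1,0,0)$ is an accumulation point. There $F$ decreases with slope $-1$ along the feasible direction $(0,-1,0)$. By Proposition~\ref{p:smooth}, this point is not a limiting KKT point.
\end{example}

The second example shows that the covering search cannot simply be dropped from Theorem~\ref{t:bilevel}(b).

\begin{example}\label{e:kink}
Let $X=[-1,1]$, $Y=\R$, $F=F_1=-x$, $f=y$ and $g=|x|-y$, so that $v(x)=|x|$. Take $\epsilon=0$. At the origin choose $\xi=0\in\partial v(0)$. For $\beta\ge1$ the model is $Q=-x+\beta y$, which is nonnegative on $C$. So the origin is a KKT point, and both algorithms can stay there forever. However, $F$ decreases along the feasible segment $\{(s,s):0\le s\le1\}$.
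\end{example}

\section{Concluding remarks}\label{s:end}

For fully convex bilevel programs with semialgebraic data, a proximal DC algorithm converges without relaxation, bounded penalty parameters or constraint qualifications. With a covering search, its limit is a local minimizer.

Several limitations remain. We assume bounded iterates, and the constants in our rates depend on the problem and on the run. The cost of a covering search is exponential in the dimension that must be covered. Some such cost is to be expected, since checking local optimality is NP-hard already for linear bilevel programs \cite{VSJ}. The proof of Theorem~\ref{t:main} uses power type asymptotics and does not cover arbitrary o-minimal structures. Finally, we do not know whether the unmodified iP-DCA with exact subproblem solutions converges when the decomposition is not strongly convex. This case lies between Remark~\ref{r:strong} and Example~\ref{e:drift}.

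\end{document}
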